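\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\A}{{\mathbb A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\BS}{{\mathbf S}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\spc}{\operatorname{sp}}

\begin{document}

\title{Families of non-archimedean cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the space of compact cycles of a Berkovich space without boundary, in any characteristic. This is the analog of Barlet's space in complex geometry, and it exists for every proper rigid space. If the latter has projective reduction, then the connected components of its cycle space are proper.
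\end{abstract}

\maketitle
\tableofcontents

The compact cycles of a complex analytic space are themselves the points of a complex analytic space \cite{Bar75}. For a compact K\"ahler manifold, the connected components of this space are compact \cite{Lie78, Fuj78}. These two theorems are basic tools in the study of non-algebraic complex manifolds. Non-archimedean geometry has its own supply of non-algebraic proper spaces but, as far as I know, the existence of a cycle space for them has remained open. Both of the usual constructions run into difficulties.
\begin{itemize}
\item The Cayley--Chow form needs a projective embedding. A formal model does not supply one, and working with it calls for cycles over non-reduced rings.
\item Barlet views a cycle locally as a branched cover, and compares different projections using integration and traces of differential forms. In positive characteristic, traces do not determine a cycle.
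\end{itemize}
We attach a Chow form to each member of a finite affinoid cover, and compare these forms using only norms and Weierstrass preparation. This gives the analogs of both theorems.

Throughout, $k$ is a field of any characteristic, complete for a nontrivial non-archimedean absolute value. An {\it analytic space} is a good, Hausdorff, strictly $k$-analytic space \cite{Ber90, Ber93}; such a space is separated. We fix an analytic space $X$ without boundary. Examples are proper rigid spaces, analytifications of varieties, and their open subsets. A {\it geometric point} is a point with values in a complete, algebraically closed extension $\Omega\supset k$.

Cycles are effective and locally finite, with integer coefficients. Let $Z=\sum n_jZ_j$ be a $d$-cycle over $\Omega$, and assume that $\psi=(\psi_1,\dots,\psi_d)$ has finitely many zeros on the support $|Z|$. Then $Z\cdot(\psi=0)$ is the $0$-cycle in which $z$ has multiplicity $\sum n_j\,e(\psi,\OO_{Z_j,z})$, where $e$ is the Hilbert--Samuel multiplicity. It depends only on the ideal generated by $\psi$ on $|Z|$. The {\it norm} of a function $g$ on a $0$-cycle $\zeta=\sum m_z[z]$ is $\Nm(g,\zeta):=\prod g(z)^{m_z}$.

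\begin{defn}[Analytic families]\label{fam.defn}
Let $S$ be a reduced analytic space. A {\it family of $d$-cycles} on $X$ over $S$ assigns to every geometric point $\sigma\in S(\Omega)$ a $d$-cycle $Z_\sigma$ on $X_\Omega$, compatibly with all extensions $\Omega\to\Omega'$. The supports $|Z_\sigma|$ make up a subset $|Z|\subset S\times X$. The family is {\it analytic} if the following hold.
\begin{enumerate}
\item $|Z|$ is closed.
\item Let $T\subset S\times\A^e$ and $W\subset T\times X$ be open, and let $\psi_1,\dots,\psi_d,g$ be analytic functions on $W$. Assume that $|Z_T|\cap(\psi=0)\to T$ is topologically proper, with finite geometric fibers. Then
$$
\tau\mapsto \Nm\bigl(g,Z_\tau\cdot(\psi=0)\bigr)
$$
is an analytic function on $T$.
\end{enumerate}
The family is {\it proper} if $|Z|\to S$ is topologically proper. We check in (\ref{basic.cor}) that analytic families can be pulled back.
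\end{defn}

\begin{thm}\label{main.thm}
Let $X$ be an analytic space without boundary. On the category of reduced analytic spaces, the functor of proper analytic families of $d$-cycles on $X$ is represented by a reduced, separated analytic space $\Chow_d(X)$ without boundary.
\end{thm}

{\it Complement \ref{main.thm}.1.} For every $\Omega$, the $\Omega$-points of $\Chow_d(X)$ are exactly the compact $d$-cycles on $X_\Omega$. For every complete extension $K\supset k$, the space $\Chow_d(X_K)$ is the reduced space underlying $\Chow_d(X)_K$.

\subsection*{Properties of the cycle space}{\ }

The families that occur in practice are analytic. Write $[\FF]_d$ for the $d$-cycle of a coherent sheaf $\FF$ of dimension $\leq d$. Fibers are always taken at geometric points.

\begin{thm}\label{sheaf.thm}
Let $S$ be a reduced analytic space. Let $\FF$ be a coherent sheaf on $S\times X$ whose support is proper over $S$, with fibers of dimension $\leq d$.
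\begin{enumerate}
\item If $\FF$ is flat over $S$, then there is a unique proper analytic family $Z(\FF)$ such that $Z(\FF)_s=[\FF_s]_d$ for every rigid point $s$.
\item If $S$ is normal, then there is a unique proper analytic family $Z(\FF)$ such that $Z(\FF)_s=[\FF_s]_d$ for every rigid point $s$ of some dense open subset.
\item Conversely, let $S$ be a connected, normal affinoid. Then every proper analytic family over $S$ has a positive multiple of the form $Z(\oplus_j\OO_{Y_j}^{\oplus n_j})$, where the $Y_j\subset S\times X$ are reduced and irreducible, of dimension $\dim S+d$.
\end{enumerate}
\end{thm}

Following \cite{Li20}, we say that $X$ has {\it projective reduction} if it has an admissible formal model whose special fiber is projective. Such an $X$ is proper, but it need not be algebraic. Li proposed this as the analog of the K\"ahler condition.

\begin{thm}\label{proper.thm}
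If $X$ has projective reduction, then every connected component of $\Chow_d(X)$ is proper.
\end{thm}

\begin{say}[Earlier work]
Rigid analytic Hilbert and Quot spaces are constructed in \cite{Con06} in the presence of a relatively ample line bundle. For non-algebraic $X$, the closest results that I know of concern line bundles and curves. The Picard functor is represented in \cite{HL00}, assuming a strictly semistable model, and in \cite{War17} in characteristic $0$. For smooth $X$ with projective reduction, its identity component is shown to be proper in \cite{Li20}. Stable maps from curves have a moduli stack that satisfies Gromov compactness \cite{Yu18}. Cycles on a fixed analytic space are studied in \cite{Cai23}.

Several ideas in the proofs come from elsewhere. Scales, and the description of a family by its $0$-dimensional slices, are due to Barlet \cite{Bar75}; algebraic versions are in \cite{Ang81, Ryd08}. Deducing finite dimensionality from the compactness of a restriction map is the method of \cite{Dou66}. We also use two techniques from \cite{Kol19}. A family is tested through its images in $(d+1)$-space, which are hypersurfaces given by characteristic polynomials, and non-linear projections are controlled by the linear projections of a Veronese embedding. These are developed there for generically flat, projective families; we prove the versions that we need.
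\end{say}

\subsection*{Examples and questions}{\ }

Properness of $X$ is not enough in (\ref{proper.thm}).

\begin{exmp}
Let $X_1=(\A^2\setminus\{0\})/q^{\mathbb Z}$ be a Hopf surface, where $0<|q|<1$, and set $X=X_1\times X_1$ with coordinates $(z,w)$. By (\ref{sheaf.thm}.1), the graphs of the elements of $\GL_2$ lie in one connected component of $\Chow_2(X)$. Near the point $\bigl((0,1),(1,0)\bigr)$, the graph of $\operatorname{diag}(1,q^n)$ contains the disjoint sheets
$$
(z_1=q^iw_1,\ w_2=q^{n-i}z_2)\quad\mbox{for}\quad 0\leq i\leq n.
$$
The number of sheets that meet a fixed neighborhood of this point goes to infinity with $n$. Local degrees are locally constant in an analytic family (\ref{coord.prop}), so these graphs have no cluster point.
\end{exmp}

\begin{ques}
Like \cite{Bar75}, we treat only reduced base spaces. Is there a natural extension of (\ref{fam.defn}) to all base spaces for which (\ref{main.thm}) and (\ref{sheaf.thm}.1) still hold?
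\end{ques}

\begin{say}[Description of the sections]
Our parameter spaces start out as subsets of infinite dimensional polydiscs, and Section~\ref{banach.sec} contains the necessary function theory. Local Chow forms are introduced in Section~\ref{scale.sec}. The key step is the change of projection theorem in Section~\ref{proj.sec}. Theorems~\ref{main.thm}, \ref{sheaf.thm} and \ref{proper.thm} are proved in Sections~\ref{constr.sec}, \ref{sheaf.sec} and \ref{compact.sec}.
\end{say}

\section{Analytic functions on Banach spectra}\label{banach.sec}

All radii are taken from the dense subgroup $\sqrt{|k^*|}\subset{\mathbb R}_{>0}$. We write $|x|:=\max|x_i|$, $D^n(r):=\{|x|\leq r\}$ and $D^n:=D^n(1)$. Banach algebras are commutative, with ultrametric, submultiplicative norms. They need not be Noetherian, and we use no sheaf property for them.

\begin{say}[Shrinking]\label{shrink.say}
Let $A$ be a Banach $k$-algebra and $p$ a point of its Berkovich spectrum $M(A)$. Take finitely many $f_i,g_j\in A$ such that $|f_i(p)|<r_i$ and $|g_j(p)|>r'_j$. Let $A'$ be the quotient of $A\langle \xi_i/r_i,\,r'_j\eta_j\rangle$ by the closure of the ideal $(\xi_i-f_i,\eta_jg_j-1)$. The compact sets
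$$
M(A')=\{|f_i|\leq r_i,\ |g_j|\geq r'_j\}
$$
form a neighborhood basis of $p$. The {\it strict part} of $M(A')$ is the open set where all the inequalities are strict. To {\it shrink} $A$ means to replace it by such an $A'$; this does not increase norms. We use three facts.
\begin{enumerate}
\item If $E$ is a Banach $A$-algebra and $M(E)$ maps into the strict part of $M(A')$, then $A\to E$ extends to a bounded map $A'\to E$. This follows from the spectral radius formula.
\item If $h\in A\langle y/\epsilon\rangle$ and the Gauss norm of $h(p,y)$ is $<c$, then $\|h\|<c$ after shrinking $A$. Indeed, only finitely many coefficients matter, and we can put them among the $f_i$.
\item Let $y$ be a single variable and $H\in A\langle y/\epsilon\rangle$. Assume that $H(p,y)$ is $y^\mu$ times a unit on $D^1(\epsilon)$. After shrinking, every $f$ is uniquely $QH+R$, where $R$ is a polynomial of degree $<\mu$. The norms of $Q,R$ are $\leq C\|f\|$, and the same $C$ works after further shrinking. Moreover, $H$ is a unit times a monic polynomial of degree $\mu$, all of whose roots lie in $D^1(\epsilon)$.
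\end{enumerate}
To see (3), divide $H$ by the coefficient of $y^\mu$. By (2) we may then assume that $\|H-y^\mu\|<\epsilon^\mu$, and the usual iteration applies.
\end{say}

\begin{defn}\label{anal.defn}
Let $\Sigma\subset M(A)$ be any subset. A {\it function} on $\Sigma$ assigns an element of $\Omega$ to every $\Omega$-point of $\Sigma$. It is {\it analytic at} $p\in\Sigma$ if, for some shrinking $A'$, it agrees on $\Sigma\cap M(A')$ with an element of $A'$. The absolute value of an analytic function is continuous. The same definition applies to subsets of $M(A)\times\A^e$ and $M(A)\times X$, using affinoid neighborhoods in the second factor. For a reduced affinoid we recover the usual notion.

By (\ref{shrink.say}.1), analytic functions can be pulled back and substituted into each other. Also, a function that is analytic at $(p,0)\in\Sigma\times\A^N$ is given by an element of some $A'\langle y/\epsilon\rangle$. Indeed, an open neighborhood of $(p,0)$ contains a polydisc in the fiber over $p$, so by compactness it contains some $M(A'\langle y/\epsilon\rangle)$.

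Definition~\ref{fam.defn} now makes sense with $\Sigma$ in place of $S$.
\end{defn}

The next lemma allows us to adjoin parameters, and hence to assume that a given point is rational in its fiber.

\begin{lem}\label{descent.lem}
Let $f$ be a function on $\Sigma$ whose pull-back to $\Sigma\times\A^e$ is analytic at some point over $p$. Then $f$ is analytic at $p$.
\end{lem}

Proof. By induction we may assume that $e=1$. Represent the pull-back by $F\in A_1$, where $A_1$ is a shrinking of $A\langle y/R\rangle$ and $|y|<R$ at the given point. Let $O$ be the intersection of the strict part of $M(A_1)$ with $\{|y|<R\}$. Its fiber over $p$ is open and nonempty, so it contains a rigid point. We approximate the minimal polynomial of this point. By continuity of roots, we get a monic $P\in A'[y]$ all of whose roots over $p$ lie in $O$.

Set $E:=A'[y]/(P)$. After shrinking, $M(E)$ maps into $O$, so (\ref{shrink.say}.1) gives a map $A_1\to E$. Write the image of $F$ as $\sum_{i<\deg P}e_iy^i$. Over a geometric point $\sigma$ of $\Sigma\cap M(A')$, the fiber of $M(A_1)$ is an affinoid domain in the line. It is reduced, and $F$ is the constant $f(\sigma)$ on it. Thus $e_0(\sigma)=f(\sigma)$. \qed

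\begin{lem}[Cauchy estimates]\label{cauchy.lem}
Let $f$ be analytic on $\Sigma\times\{|b|<1\}\subset\Sigma\times\A^e$, with Taylor series $\sum f_\alpha(\sigma)b^\alpha$. Fix $p\in\Sigma$ and $r<1$. Then there is a shrinking $A'$ such that all the $f_\alpha$ are given by elements $h_\alpha\in A'$, and $\|h_\alpha\|r^{|\alpha|}\to0$.
\end{lem}

Proof. Pick $r<s<1$ and let $\eta$ be the Gauss point of radius $s$ in the fiber over $p$. Represent $f$ near $\eta$, and let $O$ be the corresponding strict part. In the fiber, $O$ contains a neighborhood of $\eta$ defined by strict inequalities on the absolute values of finitely many nonzero polynomials.

Choose a general $\rho=(\rho_1,\dots,\rho_e)$ close to $(s,\dots,s)$. Then each of these polynomials has a unique dominant monomial on the torus $\{|b_i|=\rho_i\}$. So its absolute value there is constant, and close to its value at $\eta$. Hence $O$ contains this torus over $p$, and by compactness also over some $M(A')$. By (\ref{shrink.say}.1), $f$ is given there by a Laurent series $\sum h_\alpha b^\alpha$, where $h_\alpha\in A'$ and $\|h_\alpha\|\rho^\alpha\to0$. At every $\sigma$, this Laurent series is the Taylor series. \qed

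\begin{say}[Families of $0$-cycles]\label{zero.say}
Fix homogeneous generators $\phi_1,\dots,\phi_M$, of positive degrees, for the ring of multisymmetric polynomials over ${\mathbb Z}$ in $m$ points of $\A^n$. Its spectrum is $\Sym^m\A^n$, whose $\Omega$-points are the $0$-cycles of degree $m$. We call a family $\zeta$ of $0$-cycles on $\A^n$ {\it regular} at $p$ if its degree is constant near $p$ and the $\phi_j(\zeta)$ are analytic at $p$.

Set $h_\lambda:=\sum_{|I|\leq L}\lambda_Ix^I$. The coefficients of the polynomial $\lambda\mapsto\Nm(h_\lambda,\zeta)$ are the monomial symmetric functions. Thus, for $L$ large, the $\phi_j(\zeta)$ are integral linear combinations of these coefficients.
\end{say}

\begin{lem}\label{hensel.lem}
Assume that $\zeta$ is regular at $p$, and let $\zeta^\epsilon$ be its part in $D^n(\epsilon)$. For small $\epsilon$, the family $\zeta^\epsilon$ is regular at $p$, and $\Nm(g,\zeta^\epsilon)$ is analytic at $p$ for every $g\in A\langle x/\epsilon\rangle$.
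\end{lem}

Proof. Represent the characteristic polynomial of $x_l$ on $\zeta$ by a monic $P_l\in A'[x_l]$. Take $\epsilon$ smaller than the absolute values of the nonzero roots of the $P_l$ at $p$. By (\ref{shrink.say}.3), $P_l=P_l^0P_l^1$, where $P_l^0$ is monic with roots in $D^1(\epsilon)$ and $P_l^1$ is a unit of $A'\langle x_l/\epsilon\rangle$. By uniqueness of division, $P_l^1$ is a polynomial. So $u:=\prod_lP_l^1(x_l)$ vanishes at the points of $\zeta$ outside $D^n(\epsilon)$.

Dividing $(g-1)/u$ by the $P^0_l$ leaves a polynomial remainder $R$. The polynomial $1+uR$ equals $g$ at the points of $\zeta^\epsilon$, and equals $1$ at the other points of $\zeta$. Thus $\Nm(g,\zeta^\epsilon)=\Nm(1+uR,\zeta)$ is analytic.

Taking for $g$ a constant with $0<|g|<1$ shows that $\deg\zeta^\epsilon$ is constant near $p$. Taking $g=h_\lambda$ with $\lambda_I\in k$, and interpolating, shows that $\zeta^\epsilon$ is regular. \qed

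\section{Scales and Chow forms}\label{scale.sec}

When we compare a subset of $X_\Omega$ with a subset of $X$, the latter stands for its preimage.

\begin{defn}\label{scale.defn}
A {\it scale} is an affinoid domain $V\subset X$ with a closed immersion $(t,x):V\to D^d\times D^n$. It is {\it adapted} to a closed analytic set $Y\subset V_\Omega$ if $|x|<1$ on $Y$. It is adapted to a cycle $Z$ if it is adapted to $|Z|\cap V$. For $r\leq1$ set
$$
U_r:=V\cap\{|t|<r,\ |x|<1\}\quad\mbox{and}\quad V^\circ:=U_1.
$$
These are open in $X$. A $d$-cycle on $U_r$ is {\it bounded by} $\theta<1$ if $|x|\leq\theta$ on its support. It is then finite over $\{|t|<r\}$, and its {\it degree} is the degree of this projection.
\end{defn}

It is essential that scales be defined over $k$, although the cycles are not.

\begin{lem}\label{scale.lem}
Let $V'\subset X$ be an affinoid domain and $C$ a compact subset of its interior.
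\begin{enumerate}
\item For every closed analytic set $Y\subset V'_\Omega$ of dimension $\leq d$, there is a scale $V\subset V'$ adapted to $Y\cap V$ such that $C\subset V^\circ$.
\item Fix $m\geq1$ and a closed immersion $(t,x):V'\to D^d\times D^n$ that maps $C$ into the open polydisc. Then there are finitely many scales $V\subset V'$ with $C\subset V^\circ$, and constants $\theta<1$ and $m'$, with the following property. Every $d$-cycle on $V'_\Omega$ that is finite of degree $\leq m$ over $D^d$ is bounded by $\theta$, and has degree $\leq m'$, on one of these scales.
\end{enumerate}
\end{lem}

Proof. Note first that radii can be normalized. Let $y$ be a closed immersion into a polydisc with radii $r_i$. Choose $e\geq1$ and $c_i\in k$ with $|c_i|r_i^e=1$, and a small $\pi\in k^*$. Then the functions $c_iy_i^e$ and $\pi y_i$ give a closed immersion into a unit polydisc, and the two open polydiscs have the same preimage.

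We start with (2). On the support of the cycle, $x_l$ satisfies a monic equation $P_l(t,x_l)=0$ of degree $\leq m$, whose coefficients are bounded by $1$. Choose $r<1$ such that $|t|,|x|<r$ on $C$, and then
$$
r^{1/m}<s_0<s_1<\dots<s_{nm+1}<1.
$$
One of the intervals $(s_{i-1},s_i]$ contains the absolute value of no root of any $P_l(0,x_l)$. If $|x_l|$ lies in this interval and $|t|\leq r$, then
$$
|P_l(0,x_l)|\geq|x_l|^m>r\geq|P_l(t,x_l)-P_l(0,x_l)|,
$$
so $P_l(t,x_l)\neq0$. Thus $|x|\leq s_{i-1}$ on the part of the cycle in $V:=V'\cap\{|t|\leq r,|x|\leq s_i\}$. Normalize the radii, taking the $c\,t_j^e$ as the new base coordinates. This makes $V$ a scale, and multiplies the degree by at most $e^d$.

Next we prove (1). Since $X$ has no boundary, there is a closed immersion $V'\to D^N$, with $N\geq d$, that maps $C$ into the open polydisc \cite[2.5.9]{Ber90}. By Noether normalization \cite[6.1.2]{BGR84}, $Y$ is finite over the first $d$ coordinates after substitutions of the form $y_i\mapsto y_i+y_j^c$. These are defined over $k$ and preserve the open polydisc. The other coordinates then satisfy monic equations on $Y$ with coefficients bounded by $1$ \cite[6.3.5]{BGR84}, and the previous argument applies. \qed

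\begin{say}[Chow forms]\label{form.say}
Let $Z$ be a $d$-cycle on $U_r$ over $\Omega$, of degree $m$ and bounded by $\theta$. We slice it by the graphs $t=b(x)$, where
$$
b(x)=\textstyle\sum_Ib_Ix^I,\qquad I\in\{0,\dots,m\}^n,\quad b_I\in\A^d.
$$
Let $\PP_r$ be the open polydisc $\{|b_I|<r\}$, and let $\PP'_r$ be the same with $b_0$ omitted. For a closed analytic set $Y\subset U_r$, solving for $b_0$ gives
$$
\operatorname{Inc}(Y):=\{(b,x): b\in\PP_r,\ (b(x),x)\in Y\}\cong Y\times\PP'_r.
\eqno{(\ref{form.say}.1)}
$$
If $Y$ is a component of $Z$, then $\operatorname{Inc}(Y)$ is irreducible and finite over $\PP_r$, of the same dimension. Its local degree at $(b,x)$ is the multiplicity of $t-b(x)$ on $Y$. Norms along a finite cover of a smooth space are analytic. Hence the $0$-cycles
$$
\zeta_Z(b):=x_*\bigl(Z\cdot(t=b(x))\bigr)
$$
all have degree $m$, and the functions
$$
F_j(b):=\phi_j\bigl(\zeta_Z(b)\bigr)=\textstyle\sum_\alpha a_{j\alpha}b^\alpha
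$$
are analytic on $\PP_r$. We call $(F_j)$ the {\it Chow form} of $Z$, and the $a_{j\alpha}$ its {\it Chow coordinates}. They satisfy
$$
|a_{j\alpha}|\leq\rho_{j\alpha}:=\theta^{\deg\phi_j}r^{-|\alpha|}.
\eqno{(\ref{form.say}.2)}
$$
They do not change if we decrease $r$. They determine $Z$, since already the constant slices $b=t$ do. The support $|Z|$ is the set where the polynomial in $u=(u_1,\dots,u_n)$
$$
G(t,x,u):=\textstyle\prod_{y\in\zeta_Z(t)}u\cdot(x-y)
\eqno{(\ref{form.say}.3)}
$$
vanishes identically. Note that $G$ is a universal polynomial in $x,u$ and the $F_j(t)$.
\end{say}

\begin{lem}\label{eq.lem}
Let $A:=k\langle a_{j\alpha}/\rho_{j\alpha}\rangle$ be the completion of the polynomial ring in the variables $a_{j\alpha}$ for the Gauss norm with radii $\rho_{j\alpha}$. There is a subset of $A$ whose common zeros over any $\Omega$ are exactly the Chow coordinates of the $d$-cycles on $U_r$ of degree $m$ that are bounded by $\theta$.
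\end{lem}

We denote this compact zero set by $\BS(V,m,r,\theta)\subset M(A)$.

\medskip
Proof. We may assume that $m\geq1$. For $r'<r$, the series $F_j=\sum a_{j\alpha}b^\alpha$ lies in $A\langle b/r'\rangle$ and has norm $\leq\theta^{\deg\phi_j}$. First we require that the $F_j$ satisfy the relations among the $\phi_j$. They then define $0$-cycles $\zeta(b)$. These lie in $D^n(\theta)$, since the $i$th elementary symmetric function of a coordinate is bounded by $\theta^i$.

Let $g\in A\langle b/r',x\rangle$. Expand the characteristic polynomial of $g$ on $\zeta(b)$ in monomial symmetric functions, and write these as integral polynomials in the $F_j$. The resulting series converge in $A\langle b/r'\rangle$. So the condition that $g$ vanish on $|\zeta(b)|$ for all $b$ is expressed by the vanishing of elements of $A$. We impose it, for every $r'<r$, on
\begin{enumerate}
\item $f(b(x),x)$, for every $f$ in the ideal of $V\subset D^d\times D^n$, and
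\item the coefficients of $u\mapsto G(b(x),x,u)$, with $G$ as in (\ref{form.say}.3).
\end{enumerate}
Chow coordinates clearly satisfy all of these equations.

Conversely, take a solution over $\Omega$ and set
$$
Y:=\{(t,x):x\in|\zeta(t)|\},\qquad \Gamma:=\{(b,x):x\in|\zeta(b)|\}.
$$
These are analytic sets, finite over $\{|t|<r\}$ and $\PP_r$. By continuity of roots both projections are open on $\Omega$-points, so $Y$ and $\Gamma$ have pure dimensions $d$ and $\dim\PP_r$. By (1), $Y\subset U_r$; let $Y_i$ be its irreducible components. By (2), $\Gamma\subset\cup_i\operatorname{Inc}(Y_i)$, so $\Gamma$ is a union of some of the $\operatorname{Inc}(Y_i)$. The multiplicity of $x$ in $\zeta(b)$ is upper semicontinuous for the Zariski topology. Let $\mu_i$ be its general value on $\operatorname{Inc}(Y_i)$, and set $Z:=\sum\mu_iY_i$.

Since $b(x)$ includes all linear terms, a general graph through a smooth point of $Y$ is transversal to $Y$ there. So the non-transversal points form a nowhere dense analytic subset of each $\operatorname{Inc}(Y_i)$. Thus a general graph is transversal to $Y$ everywhere, and for it $x_*\bigl(Z\cdot(t=b(x))\bigr)=\zeta(b)$. Hence $Z$ has degree $m$ and Chow form $(F_j)$. \qed

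\section{Change of projection}\label{proj.sec}

We show that a family is analytic iff its Chow forms are. In this section the base is an arbitrary subset $\Sigma\subset M(A)$.

\begin{prop}\label{coord.prop}
Let $Z$ be an analytic family over $\Sigma$, and let $V$ be a scale adapted to $Z_p$. Fix $r<1$. After shrinking $A$, the following hold.
\begin{enumerate}
\item There is a $\theta<1$ such that $|x|\leq\theta$ on every $|Z_\sigma|\cap V$, and the degree of $Z_\sigma$ on $V^\circ$ is constant.
\item The Chow coordinates of $Z_\sigma$ are given by elements $h_{j\alpha}\in A$ such that $\|h_{j\alpha}\|r^{|\alpha|}\to0$.
\end{enumerate}
\end{prop}

Proof. Choose $\theta<1$ such that $|Z_p|$ misses the compact set $V\cap\{|x|\geq\theta\}$. Since $|Z|$ is closed, we may assume that every $|Z_\sigma|$ misses it. Now (\ref{fam.defn}.2) applies with $T=\Sigma\times\PP_1$, $W=T\times V^\circ$ and $\psi=t-b(x)$. Indeed, $|Z_T|\cap(\psi=0)$ is closed in $T\times V$, hence proper over $T$. A constant $g$ shows that the degree is locally constant, and $g=h_\lambda(x)$ shows that the $F_j$ are analytic on $T$. Finally use (\ref{cauchy.lem}). \qed

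\begin{thm}\label{proj.thm}
Let $Z$ be a family of $d$-cycles over $\Sigma$ on an open subset of $X$, with closed support. Assume that every point of $|Z|$ has a neighborhood $\Sigma'\times U_r$, coming from some scale, on which
\begin{enumerate}
\item[(a)] the $Z_\sigma$ are bounded by a common $\theta$ and have constant degree $m$, and
\item[(b)] the Chow forms $F_j(\sigma,b)$ are analytic on $\Sigma'\times\PP_r$.
\end{enumerate}
Then $Z$ is analytic.
\end{thm}

Proof. Take $T,W,\psi,g$ as in (\ref{fam.defn}.2) and a point $q\in T$. Over a geometric point above $q$, the set $|Z_T|\cap(\psi=0)$ consists of finitely many points $z_\nu$. Choose a scale as in (a--b) around each of them. By (\ref{descent.lem}), we may adjoin the coordinates of the $z_\nu$ to the parameters. Then each $z_\nu$ is the value at $q$ of a tuple $c_\nu$ of analytic functions on $T$. By properness, for $\tau$ near $q$ the cycle $Z_\tau\cdot(\psi=0)$ is the sum of its parts in small, disjoint polydiscs around the $c_\nu(\tau)$. So it is enough to treat one point. Write $c=(c',c'')$ for its coordinates and set
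$$
y=(y',y''):=(t-c',x-c'').
$$
Locally $\psi$ and $g$ extend to the ambient polydisc, so they are given by power series in $y$ (\ref{anal.defn}).

By a {\it slice} we mean a $d$-tuple of convergent power series in $y$, over the completed residue field of $q$, that is a system of parameters of $|Z_q|$ at $y=0$. A {\it deformation} of a slice is a $d$-tuple $\psi$, analytic at $(q,0,0)\in T\times\A^e\times\A^{d+n}$ for some $e$, that equals the given slice over $(q,0)$.

Let $\psi$ be a deformation. Choose $\epsilon$ so that $0$ is its only zero on $|Z_q|\cap\{|y|\leq\epsilon\}$, and take any $\epsilon'<\epsilon$. Since $|Z|$ is closed, for $\tau$ near $(q,0)$ we have
$$
|Z_\tau|\cap(\psi=0)\cap\{|y|\leq\epsilon\}\subset\{|y|\leq\epsilon'\}.
\eqno{(\ref{proj.thm}.1)}
$$
In particular this set is finite. We get a family $\zeta_\psi(\tau)$ of $0$-cycles, whose germ at $(q,0)$ does not depend on $\epsilon$. Call a slice {\it good} if $\zeta_\psi$ is regular at $(q,0)$ for every deformation $\psi$. By (\ref{hensel.lem}), it is enough to show that all slices are good.

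\medskip
{\it Claim \ref{proj.thm}.2.} The slice $y'$ is good.
\medskip

Proof. Let $\psi$ be a deformation of $y'$, with entries in $R:=A'\langle y/\epsilon\rangle$. Here $A'$ is now a shrinking at $(q,0)$. Let $P_l(y',y''_l)\in R$ represent the characteristic polynomial of $y''_l$ on $\zeta_{Z_\tau}(c'+y')$. It is monic of degree $m$ in $y''_l$ and vanishes on $|Z_\tau|$. For small $\epsilon$, (\ref{shrink.say}.3) applies to the $P_l(0,y_l'')$. Dividing $f(0,y'')$ by them, we can write every $f\in R$ as
$$
f=\textstyle\sum_iQ_iy'_i+\sum_lH_lP_l+\beta(y''),
$$
where $\beta$ has degree $<m$ in each variable. The norms of $Q_i,H_l,\beta$ are $\leq C\|f\|$, and the same $C$ works after shrinking.

By (\ref{shrink.say}.2), we can make $\kappa:=\|\psi-y'\|$ as small as we like; assume that $C\kappa<1$. Replacing $y'_i$ by $\psi_i$ in the above formula leaves an error of norm $\leq C\kappa\|f\|$. By iteration, the formula and the bounds also hold with $\psi$ in place of $y'$. Applying this to the entries of $y'-\psi$ gives
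$$
y'-\beta(y'')\equiv(1+Q)\psi\mod(P_1,\dots,P_n),
$$
where the matrix $Q$ and the vector $\beta$ have norm $\leq C\kappa$. Thus $1+Q$ is invertible, and $\psi$ generates the same ideal on $|Z_\tau|\cap\{|y|\leq\epsilon\}$ as $y'-\beta(y'')$.

The equation $y'=\beta(y'')$ has the form $t=b_\tau(x)$. Here $b_\tau$ is analytic in $\tau$, and lies in $\PP_r$ if $\kappa$ is small. By (b), the family $Z_\tau\cdot(t=b_\tau(x))$ is regular. Its part near $y=0$ is $\zeta_\psi$, which is therefore regular by (\ref{hensel.lem}). \qed

\medskip
{\it Claim \ref{proj.thm}.3 (Exchange).} Let $(u,\psi')$ and $(v,\psi')$ be slices, where $\psi'=(\psi_2,\dots,\psi_d)$ and $u$ is a linear form over $k$. If $(u,\psi')$ is good then so is $(v,\psi')$.
\medskip

Proof. Take a deformation of $(v,\psi')$, denote it by the same letters, and include its parameters in $T$. Let $\mu$ be the degree of $\zeta_{(v,\psi')}(q)$. Choose $h_\lambda(y)$ as in (\ref{zero.say}), with $L$ large enough for $0$-cycles of degree $\mu$, and set $w:=u+h_\lambda$. With $\lambda$ and $a$ as further parameters, $(w-a,\psi')$ is a deformation of $(u,\psi')$. So, by (\ref{hensel.lem}),
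$$
H(\tau,\lambda,a):=\Nm\bigl(v,\zeta_{(w-a,\psi')}(\tau,\lambda,a)\bigr)
$$
is analytic at $(q,0,0)$.

Fix $\epsilon'<\epsilon$, with $\epsilon$ small enough for both slices. Choose $\delta$, and a neighborhood of $(q,0)$ for $(\tau,\lambda)$, such that $H$ converges for $|a|\leq\delta$ and (\ref{proj.thm}.1) holds for $(w-a,\psi')$ in this range. Using (\ref{proj.thm}.1) for $(v,\psi')$ and shrinking further, we may also assume that $|w|<\delta$ on $\zeta_{(v,\psi')}(\tau)$.

Fix a geometric point $(\tau,\lambda)$. The affinoid
$$
|Z_\tau|\cap(\psi'=0)\cap\{|y|\leq\epsilon,\ |w|\leq\delta\}
$$
is contained in $\{|y|\leq\epsilon'\}$. Hence $w$ is a finite map from it to $D^1(\delta)$, and it has pure dimension $1$. Let $B$ be the $1$-cycle $Z_\tau\cdot(\psi'=0)$ on it. By the associativity formula for multiplicities \cite[7.1.8]{Ful98},
$$
B\cdot(w=a)=\zeta_{(w-a,\psi')}\quad\mbox{and}\quad B\cdot(v=0)=\zeta_{(v,\psi')}.
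$$
Thus $H(\tau,\lambda,\cdot)$ is the norm of $v$ for $w:B\to D^1(\delta)$. The divisor of a norm is the push-forward of the divisor \cite[1.4]{Ful98}, so
$$
\operatorname{div}H(\tau,\lambda,\cdot)=w_*\zeta_{(v,\psi')}(\tau)\quad\mbox{on }D^1(\delta).
$$
In particular $H(q,0,a)$ is $a^\mu$ times a unit. By (\ref{shrink.say}.3), $H$ is a unit times a monic polynomial of degree $\mu$ in $a$, whose coefficients are analytic at $(q,0)$. We have just seen that this polynomial is
$$
\textstyle\prod_{z\in\zeta_{(v,\psi')}(\tau)}\bigl(a-u(z)-h_\lambda(z)\bigr).
$$
So $\zeta_{(v,\psi')}$ has constant degree $\mu$. The part of degree $\mu$ in $\lambda$ is $\pm\Nm(h_\lambda,\zeta_{(v,\psi')})$, and its coefficients are analytic in $\tau$. By (\ref{zero.say}), $\zeta_{(v,\psi')}$ is regular. \qed

\medskip
Now let $\psi$ be any slice. For $M\in\GL_d(k)$, the slice $u:=My'$ is good by (\ref{proj.thm}.2). Since $y'$ and $\psi$ are systems of parameters and $k$ is infinite, for general $M$ all of the
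$$
(\psi_1,\dots,\psi_i,u_{i+1},\dots,u_d)\qquad (0\leq i\leq d)
$$
are slices. Applying (\ref{proj.thm}.3) $d$ times shows that $\psi$ is good. \qed

\begin{cor}\label{basic.cor}{\ }
\begin{enumerate}
\item The pull-back of an analytic family is analytic.
\item The tautological family on $U_r$ over $\BS(V,m,r,\theta)$ is analytic.
\item The set of points of $\Sigma$ where two analytic families agree is closed.
\end{enumerate}
\end{cor}

Proof. By (\ref{scale.lem}) and (\ref{coord.prop}), the hypotheses of (\ref{proj.thm}) are also necessary. They are preserved by pull-back, which gives (1). They hold in (2), where the support is closed by (\ref{form.say}.3).

For (3), assume that $Z_p\neq Z'_p$. Choose a scale $V$ adapted to $Z_p+Z'_p$ such that the two cycles differ on $V^\circ$. Then the degrees or some Chow coordinates differ at $p$, hence also nearby. \qed

\section{Construction of the cycle space}\label{constr.sec}

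\begin{say}[Atlases]\label{atlas.say}
An {\it atlas} consists of finitely many scales $V_i$, integers $m_i$ and a radius $r<1$. Let $U_i\subset V_i$ be the open set $U_r$ of (\ref{scale.defn}). Let $\UU$ be the collection of compact $d$-cycles $Z$, over all $\Omega$, such that
\begin{enumerate}
\item $|Z|\subset\cup_iU_i$,
\item $|x|<r$ on $|Z|\cap V_i$ for every $i$, and
\item $Z$ has degree $m_i$ on $V_i^\circ$ for every $i$.
\end{enumerate}
By (\ref{scale.lem}.1), every compact cycle lies in $\UU$ for some atlas. A member of $\UU$ is determined by its Chow coordinates $a_\nu$, where $\nu=(i,j,\alpha)$. These give a point of
$$
\BS:=\textstyle\prod_i\BS(V_i,m_i,r,r)\subset M(A),\quad\mbox{where }A=k\langle a_\nu/\rho_\nu\rangle\mbox{ and }\rho_\nu=r^{\deg\phi_j-|\alpha|}.
$$
The product means the common zero set of all the equations of (\ref{eq.lem}). By (2), members of $\UU$ satisfy $|a_\nu|<\rho_\nu$. Let $\Sigma\subset\BS$ be the set of points that come from members of $\UU$.
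\end{say}

\begin{lem}\label{glue.lem}
Let $p\in\Sigma$. There are a shrinking $A'$ and a subset $J\subset A'$ such that an $\Omega$-point of $M(A')$ comes from a member of $\UU$ over $\Omega$ iff it is a zero of $J$. The resulting family over $\Sigma$ is proper and analytic.
\end{lem}

Proof. By (\ref{basic.cor}.2), there is a tautological analytic family $Z^i$ on $U_i$ over $\BS$. We need to find out when these glue. Set $V_i[s]:=V_i\cap\{|t|,|x|\leq s\}$, and define $V_i(s)$ by strict inequalities.

Let $Z_p\in\UU$ give the point $p$. Choose $r_1<r_2<r_3<r$ such that $|Z_p|$ lies in the open set
$$
O:=\textstyle\bigcup_iV_i(r_1)\setminus\bigcup_i\bigl(V_i\cap\{|x|\geq r_1\}\bigr).
$$
Since $X$ is separated, $V_i[r_3]\cap V_j[r_3]$ is affinoid. By (\ref{scale.lem}.1), it contains a scale $V_{ij}$ that is adapted to $Z_p$ and satisfies $V_i[r_2]\cap V_j[r_2]\subset V_{ij}^\circ$. Note that $V_{ij}\subset U_i\cap U_j$. By the closedness of supports and (\ref{coord.prop}), there is a shrinking $A'$ such that, over $\BS\cap M(A')$,
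\begin{enumerate}
\item $|Z^i_\sigma|\cap\{|t|\leq r_2\}\subset O$, and
\item $V_{ij}$ is adapted to $Z^i_\sigma$ and $Z^j_\sigma$, their degrees on it are equal and constant, and their Chow coordinates on it are given by elements of $A'$.
\end{enumerate}
Let $J$ consist of the equations of $\BS$ and of the differences of the coordinates in (2). Members of $\UU$ clearly give zeros of $J$.

Conversely, let $\sigma$ be a zero of $J$. Then the restrictions of the $Z^i_\sigma$ to the $V_i(r_2)$ glue to a cycle $Z_\sigma$ on $\cup_iV_i(r_2)$. By (1) its support is contained in $O$, hence in the compact subset $\cup_iV_i[r_1]$. Thus $Z_\sigma$ is a compact cycle on $X_\Omega$, and it satisfies (\ref{atlas.say}.1--2). On $V_i\cap\{|t|<r_2\}$ both $Z_\sigma$ and $Z^i_\sigma$ lie in $\{|x|<r_1\}$, so they coincide there. Hence $Z_\sigma$ has degrees $m_i$ and Chow coordinates $\sigma$.

Near $p$, the support of this family lies over $\cup_iV_i[r_1]$, and it is closed over each $U_i$. So it is closed and proper. The family is analytic by (\ref{proj.thm}). \qed

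\medskip
The definition of $A$ makes the Chow forms converge only for $|b|<r$. However, the glued cycles live on all of $X$, so their Chow forms converge for $|b|<1$. This gain forces $\Sigma$ to be finite dimensional.

\begin{lem}\label{finite.lem}
Number the variables $a_\nu$ by positive integers. For every $p\in\Sigma$ there are an integer $N$, an open set $W^\circ\subset\A^N$ containing the image of $p$, and a closed analytic set $Y\subset W^\circ$, with the following property. The projection $(a_1,\dots,a_N)$ identifies the part of $\Sigma$ over $W^\circ$ with $Y$, preserving geometric points, the topology and analytic functions.
\end{lem}

Proof. Apply (\ref{coord.prop}) to the family of (\ref{glue.lem}) and the scales $V_i$. We get a shrinking $A'$, for which we may assume that (\ref{glue.lem}) holds, and elements $h_\nu\in A'$ such that
$$
a_\nu=h_\nu\mbox{ on }\Sigma\cap M(A')\quad\mbox{and}\quad\|h_\nu\|/\rho_\nu\to0.
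\eqno{(\ref{finite.lem}.1)}
$$
Polynomials are dense in $A$. So, by (\ref{shrink.say}.1), we may assume that the inequalities defining $A'$ involve only polynomials. For all large $N$ we then have
$$
A'=\OO(W)\langle a_\nu/\rho_\nu:\nu>N\rangle,
$$
where $W$ is a Laurent domain in the polydisc with radii $\rho_1,\dots,\rho_N$. Choose $N$ such that $\|h_\nu\|\leq\rho_\nu/2$ for $\nu>N$.

Consider the sequences $a=(a_\nu)_{\nu>N}$ in $\OO(W)$ with $\|a_\nu\|\leq\rho_\nu$. They form a complete metric space for the distance $\sup_\nu\|a_\nu-a'_\nu\|/\rho_\nu$. The map $a\mapsto(h_\nu(a))_{\nu>N}$ sends this space to itself, and contracts distances by a factor of $1/2$. So it has a unique fixed point, which defines a section $\gamma:W\to M(A')$ of the projection. The same argument works in $\Omega$, over any geometric point of $W$. Therefore (\ref{finite.lem}.1) shows that every geometric point of $\Sigma\cap M(A')$ lies on $\gamma$.

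Thus $\gamma$ and the projection identify $\Sigma\cap M(A')$ with the zero set of $\gamma^*J\subset\OO(W)$. Both maps come from bounded homomorphisms, so they preserve analytic functions. Let $W^\circ\subset W$ be the set where all the defining inequalities, including $|a_\nu|\leq\rho_\nu$, are strict. It is open in $\A^N$ and contains the image of $p$. \qed

\begin{say}[Proof of (\ref{main.thm})]\label{main.pf}
Let $Z$ be a proper analytic family over $S$. The locus where $Z_s\in\UU$ is open, by properness for (\ref{atlas.say}.1--2) and by (\ref{coord.prop}) for (\ref{atlas.say}.3). On this locus the Chow coordinates are analytic, so they define a continuous map to $\Sigma$. This holds as well if the base is any subset of a Banach spectrum.

Take $Y\subset W^\circ$ as in (\ref{finite.lem}), with its reduced structure. We have just seen that the families whose members lie in $\UU$, with coordinates over $W^\circ$, form an open subfunctor. For such a family, the first $N$ coordinates define a morphism $S\to Y$, since $S$ is reduced. A member of $\UU$ is determined by its coordinates, so this is the unique morphism that pulls back the family on $Y$ to $Z$. Thus $Y$ represents the subfunctor.

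Our functor is a sheaf for open coverings, and these subfunctors cover it. So the spaces $Y$ glue along open subsets \cite[1.3.3]{Ber93} to a space $\Chow_d(X)$ that represents it. This space is locally a reduced, closed subspace of an open subset of some $\A^N$. Hence it is good, strictly analytic and has no boundary. Its geometric points are the compact cycles by (\ref{glue.lem}).

To see that it is Hausdorff, take two cycles $Z,Z'$ over a common $\Omega$, and choose an atlas for $Z+Z'$. If their degrees differ on some $V_i^\circ$, then they lie in disjoint open sets. Otherwise they lie in the same open set $\Sigma$, which is Hausdorff.

Finally let $K\supset k$ be a complete extension. The atlases defined over $k$ already cover all cycles on $X_K$. The equations $J$ and the sections $\gamma$ describe all geometric points, so the reduced spaces underlying the $Y_K$ represent the corresponding open subfunctors for $X_K$. This proves (\ref{main.thm}.1). \qed
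\end{say}

\section{Cycles of coherent sheaves}\label{sheaf.sec}

\begin{say}[Proof of (\ref{sheaf.thm}.1--2)]\label{sheaf.pf}
Rigid points are dense, so uniqueness follows from (\ref{basic.cor}.3). Hence existence is local on $S$. By (\ref{scale.lem}.1) and properness, we may assume the following. The base $S$ is a connected affinoid, the support of $\FF$ lies in $S\times C$ for a compact set $C$, and $C$ is covered by finitely many $V_i^\circ$, where the $V_i$ are scales. Moreover $|x|\leq\theta<1$ on the support over each $V_i$.

Fix one of the scales $V$. Let $b$ run through a closed unit polydisc $D^E$ of polynomials $b(x)$, which includes the constants. Pull back $\FF$ by the map $(b,x)\mapsto(b(x),x)$, which is a product projection as in (\ref{form.say}.1), and push it forward to $S\times D^E$. We get a finite module $M$ over $R:=\OO(S)\langle b\rangle$, on which $h_\lambda(x)$ acts. For a rigid point $s$, consider the module $M_s$ over $\Omega\langle b\rangle$. Its rank is the degree of $[\FF_s]_d$. The determinant of $h_\lambda$ on its generic fiber is
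$$
\Nm\bigl(h_\lambda,[\FF_s]_d\cdot(t=b(x))\bigr).
\eqno{(\ref{sheaf.pf}.1)}
$$
We claim that, for the rigid points specified in the theorem, the rank is a constant $m$, and (\ref{sheaf.pf}.1) is the value at $s$ of a fixed element of $R[\lambda]$.

If $S$ is normal, then $R$ is a normal domain. So the determinant of $h_\lambda$ on the generic fiber of $M$ lies in $R[\lambda]$. Choose $0\neq f\in R$ such that $M[1/f]$ is free. The claim holds whenever $f(s,b)$ is not identically $0$.

If $\FF$ is flat, then $M$ is flat over $\OO(S)$. The fibers of $R$ over rigid points are regular of dimension $E$. So the $E$th syzygy of $M$ is flat over $\OO(S)$ with projective fibers, hence it is projective. We get a finite projective resolution $K_\bullet$ of $M$, which stays exact on the fibers. Lift the action of each monomial $x^I$ to $K_\bullet$. Then
$$
\textstyle\prod_i\det\bigl(y-h_\lambda\mid K_i\bigr)^{(-1)^i}\in R[\lambda]((y^{-1}))
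$$
specializes, at every rigid point $s$, to the characteristic polynomial of $h_\lambda$ on the generic fiber of $M_s$. Its degree and its constant term give the claim.

Now let $b(x)$ be as in (\ref{form.say}) for this $m$. By (\ref{zero.say}) we get $F_j\in R$, which give the Chow form of $[\FF_s]_d$ on a dense set. By continuity, the bounds (\ref{form.say}.2) and the equations of $\BS(V,m,1,\theta)$ hold everywhere on $S$. So the $F_j$ define a family on $V^\circ$, and it is analytic by (\ref{proj.thm}).

By (\ref{basic.cor}.3) and density, the families on $V_i^\circ$ and $V_j^\circ$ agree on the intersection, and they vanish outside $C$. Thus they glue to a proper analytic family. \qed
\end{say}

\begin{say}[Proof of (\ref{sheaf.thm}.3)]
Let $Z$ be a proper analytic family. By (\ref{coord.prop}), $S\times X$ is covered by the interiors of sets $S'\times U_r$, with $S'$ a connected affinoid, such that the $F_j(t)$ lie in $R:=\OO(S')\langle t/r\rangle$. They define a point of $\Sym^m\A^n$ over the fraction field $L$ of $R$. Such a point is a combination $\sum q_l[y_l]$ of closed points of $\A^n_L$, with positive rational coefficients.

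The coordinates of $y_l$ are integral over $R$. So its closure $Y_l$ is finite and surjective over $M(R)$. By (\ref{form.say}.3), over $\{|t|<r\}$ it lies in $|Z|$. Specializing determinants as in (\ref{sheaf.pf}), we see that
$$
Z_s=\textstyle\sum q_l\bigl[\OO_{(Y_l)_s}\bigr]_d\quad\mbox{on }U_r,
$$
for all rigid points $s$ outside a nowhere dense analytic subset of $S'$.

This property determines $\sum q_lY_l$ on every open subset of $S'\times U_r$. Indeed, each component has dimension $\dim S+d$ and $d$-dimensional fibers. So it has rigid points that lie over such an $s$ and on no other component. Therefore these local combinations glue to a ${\mathbb Q}$-cycle $\sum q_jY_j$ on $S\times X$. It is supported on the compact set $|Z|$, so it has finitely many components. Choose $N>0$ such that the $n_j:=Nq_j$ are integers. Then $NZ$ and $Z(\oplus_j\OO_{Y_j}^{\oplus n_j})$ agree on a dense set, hence everywhere. \qed
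\end{say}

\section{Compactness}\label{compact.sec}

We start with an analog of Bishop's theorem \cite{Bis64}, where local degrees take the place of volume.

\begin{prop}\label{bishop.prop}
Assume that $X$ is proper. Let $V_i'\subset X$ be finitely many affinoid domains, with closed immersions into $D^N$, such that the preimages of the open polydisc cover $X$. Fix an integer $m$ and a finite set $\Lambda\subset\GL_N(k^\circ)$. Consider the $d$-cycles $Z$ with the following property. For every $i$, after a coordinate change from $\Lambda$, the cycle $Z|_{V'_i}$ is finite of degree $\leq m$ over the first $d$ coordinates.

These cycles lie in a compact subset of $\Chow_d(X)$.
\end{prop}

Proof. Choose compact subsets of the preimages of the open polydisc that still cover $X$. By (\ref{scale.lem}.2), we may fix scales $V_i$ with $\cup_iV_i^\circ=X$, degrees $m_i$ and $\theta<1$, and consider only the cycles that have degree $m_i$ and are bounded by $\theta$ on each $V_i^\circ$.

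These cycles give points of the compact set $\prod_i\BS(V_i,m_i,1,\theta)$. Let $\Sigma$ be the subset where the tautological families agree on all the $V_i^\circ\cap V_j^\circ$. It is closed by (\ref{basic.cor}.3), hence compact. Over $\Sigma$ these families glue to a proper family on $X$, which is analytic by (\ref{proj.thm}). As we noted in (\ref{main.pf}), the induced map $\Sigma\to\Chow_d(X)$ is continuous. Its image contains our cycles. \qed

\medskip
It is enough to prove (\ref{proper.thm}) over the completed algebraic closure $K$ of $k$. Indeed, by (\ref{main.thm}.1), $\Chow_d(X)$ is topologically the quotient of $\Chow_d(X_K)$ by the Galois group. So each of its connected components is the image of a connected component. From now on $k$ is algebraically closed.

We use formal models as in \cite{BL93a}, and the fact that a morphism of admissible formal schemes is proper iff its generic fiber is \cite{Tem00}.

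\begin{say}[Specialization of cycles]\label{sp.say}
Let ${\mathfrak X}$ be a formal model of $X$, with special fiber $X_0$. Let $\FF$ be a coherent sheaf of dimension $\leq d$ on $X$, and let ${\mathfrak F}$ be a $k^\circ$-flat coherent model of it. Its reduction $\FF_0$ also has dimension $\leq d$.

Let ${\mathfrak U}\subset{\mathfrak X}$ be an open subset with affinoid generic fiber. Let $\varphi:{\mathfrak U}\to\hat\A^d$ be a morphism that is proper on the support of ${\mathfrak F}$. On the generic fiber, this support is then finite over $D^d$. Over a dense open subset of $\hat\A^d$, the support is finite and $\varphi_*{\mathfrak F}$ is $k^\circ$-flat with free reduction, hence free. Therefore:
\begin{enumerate}
\item For every $g\in\OO({\mathfrak U})$, the characteristic polynomial of $g$ on $[\FF]_d$ over $D^d$ reduces to its characteristic polynomial on $[\FF_0]_d$. In particular, $\varphi$ has the same degree on these two cycles.
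\end{enumerate}
If ${\mathfrak U}$ is affine, then such a $\varphi$ exists by Noether normalization, for any finite number of sheaves at once. The characteristic polynomials then determine $[\FF_0]_d$ on ${\mathfrak U}$. Thus $[\FF_0]_d$ depends only on $Z=[\FF]_d$, and it does so additively. We denote it by $\spc(Z)$. If $H$ is an ample line bundle on $X_0$, set
$$
\deg Z:=\bigl(H^d\cdot\spc(Z)\bigr).
$$
For Hilbert polynomials of sheaves, this construction and the flat case of the next lemma are in \cite{Li20}.
\end{say}

\begin{lem}\label{deg.lem}
If $X_0$ is projective, then $\deg$ is constant on the rigid points of each connected component of $\Chow_d(X)$.
\end{lem}

Proof. By normalizing affinoid domains, it is enough to treat a proper analytic family $Z$ over a connected, normal affinoid $S$. After passing to a multiple, $Z=Z(\FF)$, where $\FF$ is as in (\ref{sheaf.thm}.3).

The flat locus of $\FF$ is Zariski open, and it contains the fiber over every point whose local ring is a field \cite[10.3.2 and 10.3.7]{Duc18}. Since the support is proper, $\FF$ is flat over the complement $S^\circ$ of a nowhere dense, closed analytic subset. The set $S^\circ$ is connected since $S$ is normal. By (\ref{sheaf.thm}.1), $Z_s=[\FF_s]_d$ for every rigid point $s\in S^\circ$.

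Let $S'\subset S^\circ$ be a connected affinoid domain. By the flattening theorem \cite[4.1]{BL93b}, there is a formal model ${\mathfrak S}$ of $S'$ such that $\FF$ has a model on ${\mathfrak S}\times{\mathfrak X}$ that is flat over ${\mathfrak S}$. The special fiber of ${\mathfrak S}$ is connected, so the Hilbert polynomial is constant along it. A rigid point $s\in S'$ extends to a $k^\circ$-point of ${\mathfrak S}$, and this gives a flat model of $\FF_s$. So $\deg Z_s$ is constant on $S'$, hence on $S^\circ$.

If $S$ is a curve, then $\FF$ is torsion free over $S$, so $S^\circ=S$. In general, every rigid point of $S$ lies on an irreducible curve that meets $S^\circ$. We apply the curve case to the pull-back of $Z$ to its normalization. \qed

\begin{say}[Proof of (\ref{proper.thm})]
Choose $V_i'\to D^N$ as in (\ref{bishop.prop}). Start with a model whose special fiber is projective; an admissible blow-up preserves this. So we may assume that $V_i'$ is the generic fiber of an open subset ${\mathfrak U}_i\subset{\mathfrak X}$, and that the closed immersion extends to a proper morphism $\varphi_i:{\mathfrak U}_i\to\hat\A^N$.

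Let $Z$ run through the rigid points of a connected component of $\Chow_d(X)$. By (\ref{deg.lem}), the cycles $\spc(Z)$ have fixed degree, so they form a bounded family on $X_0$. Hence the images of their supports under $\varphi_i$ are closed subsets of affine $N$-space over the residue field, of dimension $\leq d$ and of bounded degree.

For each such subset, the linear projections to $\A^d$ that are not finite on it lie on a hypersurface of bounded degree in the space of matrices. The residue field is infinite, so some finite set of invertible matrices is contained in no such hypersurface. Lift it to $\Lambda\subset\GL_N(k^\circ)$.

For every $Z$ and $i$, we thus get a projection $\ell$ from $\Lambda$ such that $\ell\circ\varphi_i$ is proper on the support of $\spc(Z)$ in ${\mathfrak U}_i$. This support is the special fiber of the closure of $|Z|$, so $Z|_{V_i'}$ is finite over $D^d$. The degree of $\ell\circ\varphi_i$ on $\spc(Z)$ is bounded, independently of $Z$. By (\ref{sp.say}.1), so is the degree of $Z|_{V'_i}$ over $D^d$.

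By (\ref{bishop.prop}), the rigid points of our component lie in a compact set. They are dense in the component, which is closed. So the component is compact. It is separated and has no boundary by (\ref{main.thm}), hence it is proper. \qed
\end{say}

\end{document}
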